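\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\A}{\mathbf{A}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Pet}{Pet}

\title[Cubic vertex-transitive graphs of girth seven]{A short proof of the
classification of cubic vertex-transitive graphs of girth seven}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Lek\v{s}e and Toledo showed that a connected cubic vertex-transitive graph of
girth $7$ is a truncation of a $7$-regular graph, the skeleton of a rotary map
of type $\{7,3\}$, a member of one family of Cayley graphs, the Coxeter graph,
or one of three generalised Petersen graphs. We give a short proof of their
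theorem from first principles. It needs no computer search, no result on cyclic
connectivity and no earlier classification of arc-transitive graphs.
\end{abstract}

\maketitle

\section{Introduction}

A short cycle in a vertex-transitive graph is repeated at every vertex, and when
the valency is small the copies have little room to overlap. For this reason
cubic vertex-transitive graphs of small girth can be classified. Girth at most
$5$ was treated by Eiben, Jajcay and \v{S}parl \cite{EJS} and by Poto\v{c}nik
and Vidali \cite{PV19}, and girth $6$ in \cite{PV22}. For arc-transitive graphs,
Feng and Nedela \cite{FN} reached girth $7$, and Conder and Nedela \cite{CN}
girth $9$.

The vertex-transitive graphs of girth $7$ were classified by Lek\v{s}e and
Toledo \cite{LT}. Their proof is driven by the \emph{signature}, which records
how many $7$-cycles contain each of the edges at a vertex. They draw up a list
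of eleven candidate signatures, using inequalities from \cite{PV19}, the theorem
of Nedela and \v{S}koviera on cyclic connectivity \cite{NS} and a computer
search. Six candidates are then excluded, two of them by separate structural
arguments. The Coxeter graph is identified by quoting \cite{FN}.

In this paper we prove the same theorem by looking at \emph{orbits} of
$7$-cycles. At most twelve $7$-cycles pass through a vertex, and $12<2\cdot 7$.
It follows at once that, apart from at most one orbit, every $7$-cycle is rotated
by an automorphism. This leaves so few possibilities that no list of candidate
signatures is needed. None of the results quoted above is used, and the only
group theory required is the orbit--stabiliser theorem and Cauchy's theorem.

We first fix the terminology, which agrees with that of \cite{LT}.

\medskip\noindent{\sc Graphs.}
Graphs are finite, and simple unless we say otherwise. A \emph{heptagon} is a
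$7$-cycle and an \emph{$s$-path} is a path with $s$ edges; both are regarded as
subgraphs. An \emph{arc} is an edge with a chosen initial end, and an
\emph{$s$-arc} is a walk of length $s$ that never immediately retraces an edge.
The \emph{signature} of a cubic vertex-transitive graph of girth $7$ lists, in
non-decreasing order, the numbers of heptagons through the three edges at a
vertex. The following graphs appear in the theorem.
\begin{itemize}
\item $\Pet(k,j)$ has vertices $x_i,y_i$ $(i\in\ZZ_k)$ and edges
$x_ix_{i+1}$, $x_iy_i$, $y_iy_{i+j}$.
\item The \emph{Coxeter graph} has vertices $x_i,y_i,a_i,b_i$ $(i\in\ZZ_7)$ and
edges $y_ix_i$, $y_ia_i$, $y_ib_i$, $x_ix_{i+1}$, $a_ia_{i+2}$, $b_ib_{i+3}$.
\item $\A(k)$ has vertices $x_i,y_i,a_i,b_i$ $(i\in\ZZ_k)$ and edges
$x_ix_{i+1}$, $x_iy_i$, $y_ia_i$, $a_ib_i$, $b_iy_{i+2}$, $a_ib_{i+1}$.
\end{itemize}

\medskip\noindent{\sc Maps.}
A \emph{map of type $\{7,3\}$} consists of a connected cubic graph, its
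\emph{skeleton}, and a set of heptagons, its \emph{faces}, covering every edge
exactly twice. Attaching a disc to each face produces a closed surface. The map
is \emph{rotary} if each vertex is fixed by an automorphism of the map that
permutes its three edges cyclically, and each face is preserved by one that
permutes its seven vertices cyclically.

\medskip\noindent{\sc Dihedral schemes and truncations.}
Let $\Lambda$ be a graph, with parallel edges allowed. A \emph{dihedral scheme}
on $\Lambda$ is an adjacency relation $\leftrightarrow$ on its arcs that
arranges the arcs leaving each vertex in a cycle and relates no other arcs. Its
\emph{truncation} has the arcs of $\Lambda$ as vertices, each arc being adjacent
to its reverse and to the two arcs related to it. The scheme is
\emph{arc-transitive} if the automorphisms of $\Lambda$ preserving
$\leftrightarrow$ are transitive on arcs.

\begin{theorem}[Lek\v{s}e and Toledo \cite{LT}]\label{main}
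For every connected cubic vertex-transitive graph $\Gamma$ of girth $7$, with
$n$ vertices, one of the following holds.
\begin{enumerate}
\item The signature is $(0,1,1)$, and $\Gamma$ is the truncation of an
arc-transitive dihedral scheme on a $7$-regular graph, which may have parallel
edges.
\item The signature is $(2,2,2)$, and $\Gamma$ is the skeleton of a rotary map
of type $\{7,3\}$ on a surface of Euler characteristic $n(\frac37-\frac12)$.
\item The signature is $(4,4,4)$, and $\Gamma$ is the Coxeter graph.
\item The signature is $(4,4,6)$, and $\Gamma$ is the Cayley graph $\A(3m)$ for
some $m\ge3$.
\item The signature is $(4,5,5)$, and $\Gamma$ is $\Pet(13,5)$, $\Pet(15,4)$ or
$\Pet(17,4)$.
\end{enumerate}
\end{theorem}

Several ingredients of our proof come from earlier work. The red--blue colouring
of the edges is taken from \cite{LT}, and Lemma~\ref{orbit} replaces the counting
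in Lemmas 5 and 7 of that paper. The reconstruction of $\A(k)$ in
Proposition~\ref{three} is a condensed form of the proof of \cite[Lemma 16]{LT},
and Proposition~\ref{two} reduces the two cases of \cite[Lemma 24]{LT} to one
congruence. The truncation and the map in Section~\ref{sec:easy} are the
constructions of \cite{PV19}; for the rotary property see also \cite{Pel}.
Cycles rotated by an automorphism are Conway's \emph{consistent cycles}, and
comparing two of them along their overlap is an idea found in \cite{MPW}. The
method of growing a cubic graph outwards from such a cycle, which we use for the
Coxeter graph, was applied to girth at most $6$ in \cite{GM,DHIO}.

Section~\ref{sec:sign} splits the problem into five cases. These are settled in
Sections~\ref{sec:easy}--\ref{sec:sporadic} and put together in
Section~\ref{sec:proof}.

\section{Possible signatures}\label{sec:sign}

From now on $\Gamma$ and $n$ are as in Theorem~\ref{main}, and $G=\Aut(\Gamma)$.
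Since $\Gamma$ is connected, any cubic subgraph of $\Gamma$ is the whole graph.
Two distinct $3$-paths with the same ends would create a cycle of length at most
$6$, so \emph{every $4$-path lies on at most one heptagon}.

Call a heptagon \emph{rotating} if it is moved one step along itself by an
automorphism of order $7$ that fixes no vertex of $\Gamma$.

\begin{lemma}\label{orbit}
If a heptagon is not rotating, then its $G$-orbit consists of $n$ heptagons,
exactly seven of which pass through each vertex. There is at most one such
orbit.
\end{lemma}

\begin{proof}
A vertex $v$ is the middle vertex of $3\cdot2\cdot2=12$ paths of length $4$, so
it lies on at most $12$ heptagons. Let $C$ be a heptagon, and let $\mu\le12$ be
the number of heptagons in its orbit that pass through $v$. Counting incident
pairs gives
\[
 7\,|G:G_C|=\mu n=\mu\,|G:G_v|,\qquad\text{that is,}\qquad 7\,|G_v|=\mu\,|G_C|.
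\]
If $\mu\ne7$, then $7$ divides $|G_C|$, so $G_C$ contains an element $g$ of order
$7$. If $g$ fixed a vertex, it would fix its three neighbours, and hence every
vertex by connectivity. So $g$ fixes no vertex. It therefore acts on $C$ as a
non-trivial rotation, and one of its powers shows that $C$ is rotating.

Thus a heptagon that is not rotating has $\mu=7$, and its orbit has size $n$. Two
such orbits would put $14$ heptagons through $v$.
\end{proof}

\subsection{Graphs with one edge orbit}

\begin{lemma}\label{edge}
Suppose that $G$ is edge-transitive. Then $G$ is arc-transitive, all heptagons
are rotating, and one of the following holds:
\begin{enumerate}
\item[(a)] every $2$-path lies on exactly one heptagon, and the signature is
$(2,2,2)$;
\item[(b)] every $3$-path lies on exactly one heptagon, and the signature is
$(4,4,4)$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $G$ were not arc-transitive, an orbit of arcs would contain exactly one arc of
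each edge, and so $3/2$ arcs leaving each vertex. Hence $G$ is arc-transitive,
and $G_v$ is transitive on the three $2$-paths with middle vertex $v$. In any
orbit of heptagons, the number passing through $v$ is therefore a multiple of
$3$. By Lemma~\ref{orbit} all heptagons are rotating. In particular, $7$ divides
$n$.

Suppose that two heptagons share a $3$-path $v_0v_1v_2v_3$, and let $g_1,g_2$
rotate them one step in the direction from $v_0$ to $v_1$. Then
$g_1(v_3)\ne g_2(v_3)$, because the heptagons share no $4$-path. So
$g_1^{-1}g_2$ fixes $v_0,v_1,v_2$ and moves $v_3$. This element swaps the two
continuations of the arc $(v_1,v_2)$, so $G$ is transitive on $2$-arcs. It also
swaps the two continuations of $(v_0,v_1,v_2)$, so $G$ is transitive on
$3$-arcs. Now every $3$-path lies on two heptagons, and therefore every $4$-path
lies on one. It follows that $\Gamma$ has diameter $3$ and $n=1+3+6+12=22$,
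which is not divisible by $7$.

So each $3$-path lies on at most one heptagon. As $G$ is transitive on $2$-paths,
they all lie on the same number $\lambda\ge1$ of heptagons, and each edge lies
on $2\lambda$. A $2$-path has two extensions at a given end, so either
$\lambda=1$, or $\lambda=2$ and both extensions lie on a heptagon.
\end{proof}

\subsection{Graphs with multiple edge orbits}\label{colours}

Suppose that $G$ is not edge-transitive. Each edge orbit forms a regular
spanning subgraph, so at least one orbit is a perfect matching. Among all such
orbits and all heptagons, choose an orbit and a heptagon with as many common
edges as possible, and let $r\le3$ be the number of these edges. Colour the
chosen orbit \emph{red} and all other edges \emph{blue}, and write $v'$ for the
red neighbour of $v$.

The blue edges form disjoint cycles, which have a common length $k\ge7$ by
vertex-transitivity. We fix one of them, $X=(x_i)_{i\in\ZZ_k}$, and put
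$y_i=x_i'$. A blue path of given even length is determined by its middle vertex,
so $G$ is transitive on the blue paths of that length.

\begin{lemma}\label{multi}
With this notation, the following hold.
\begin{enumerate}
\item[(a)] $r\ne1$.
\item[(b)] If $r\le2$, then $G$ is transitive on blue edges, and hence on the
blue paths of any given length.
\item[(c)] If $k>7$, then every red edge lies on $2r$ heptagons, and the entries
of the signature add up to $14$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) If $r=1$, then the ends of some blue $6$-path, and so of every blue $6$-path,
are joined by a red edge. The closed walk $x_0x_1x_7x_6x_0$ then alternates in
colour, contradicting the girth.

(b) Otherwise there are three edge orbits, all perfect matchings, and one of them
contains at least three of the seven edges of a heptagon. This contradicts the
maximality of $r$. A blue path of given odd length is determined by its middle
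edge, which gives the second claim.

(c) No heptagon is entirely blue or entirely red, so none is rotating. By
Lemma~\ref{orbit} the heptagons form a single orbit of size $n$, and each of
them has $r$ red edges. There are $n/2$ red edges, so each lies on $2r$
heptagons. Each of the seven heptagons through a vertex uses two of its edges.
\end{proof}

We are left with five cases: the two in Lemma~\ref{edge}, and $r=0$, $2$ or $3$.
Any statement below that mentions $r$ refers to the setting of this subsection.

\section{Signatures $(0,1,1)$ and $(2,2,2)$}\label{sec:easy}

\begin{proposition}\label{zero}
If $r=0$, then Theorem~\ref{main}(1) holds.
\end{proposition}

\begin{proof}
The heptagons are precisely the blue cycles, so the signature is $(0,1,1)$.
Contracting each of them to a vertex gives a $7$-regular graph $\Lambda$, which
has no loops because a heptagon has no chords. Identify each vertex $v$ of
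$\Gamma$ with the arc of $\Lambda$ that runs from $v$ to $v'$. Blue adjacency
then becomes a dihedral scheme on $\Lambda$ whose truncation is $\Gamma$. The
group $G$ acts on $\Lambda$, preserves the scheme and is transitive on arcs.
\end{proof}

\begin{proposition}\label{map}
In case \textup{(a)} of Lemma~\ref{edge}, Theorem~\ref{main}(2) holds.
\end{proposition}

\begin{proof}
Every edge lies on two heptagons, so the heptagons are the faces of a map
preserved by $G$. There are $3n/7$ faces, and the Euler characteristic is
$n-\frac{3n}2+\frac{3n}7=n(\frac37-\frac12)$. Every face is rotating. Every
stabiliser $G_v$ is transitive on the three edges at $v$, so it contains an
element permuting them cyclically. Thus the map is rotary.
\end{proof}

\section{Signature $(4,4,6)$}

\begin{proposition}\label{three}
If $r=3$, then Theorem~\ref{main}(4) holds.
\end{proposition}

\begin{proof}
A heptagon with three red edges has the colour sequence blue, blue, red, blue,
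red, blue, red. Since $G$ is transitive on blue $2$-paths, we obtain:
\begin{equation}\label{rule}
\text{if $u,w$ are the blue neighbours of a vertex, a blue--red--blue path joins
$u'$ to $w'$.}
\end{equation}
In particular, for each $i\in\ZZ_k$ we may choose a blue--red--blue path
$y_ia_ib_iy_{i+2}$.

First we show that $X$ has no chord. The stabiliser of $X$ is transitive on its
vertices, so it induces at least $k$ symmetries of $X$. At least $k/2$ of these
are rotations, so $x_i\mapsto x_{i+2}$ is among them. A chord $x_0x_j$ would thus
give a chord $x_2x_{j+2}$, and the closed $6$-arc
$x_0x_1x_2x_{j+2}x_{j+1}x_jx_0$ would contradict the girth.

Next we show that the $4k$ vertices $x_i,y_i,a_i,b_i$ are distinct. The $y_i$ are
distinct and lie outside $X$. Their blue neighbours $a_i,b_i$ lie outside $X$
too, and since $a_i'=b_i$, none of these is a $y_j$. No vertex has two blue
neighbours $y_i\ne y_j$, for otherwise the red edge of the path from $x_i$ to
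$x_j$ given by \eqref{rule} would be a chord of $X$. Hence each of $a_i=a_j$ and
$b_i=b_j$ forces $i=j$. Finally, $a_i=b_j$ implies $b_i=a_j$; these equalities
force $i=j+2$ and $j=i+2$, which is impossible for $k\ge7$.

The blue neighbours of $y_i$ are therefore $a_i$ and $b_{i-2}$. Let $c_i$ be the
blue neighbour of $a_i$ other than $y_i$. By \eqref{rule} there is a
blue--red--blue path $x_ix_{i\pm1}y_{i\pm1}c_i'$. So $c_i'$ is one of
$a_{i+1},b_{i-1},a_{i-1},b_{i-3}$, and
\[
 c_i\in\{b_{i+1},\,a_{i-1},\,b_{i-1},\,a_{i-3}\}.
\]
The second and third values would close the $5$-paths
$a_iy_ix_ix_{i-1}y_{i-1}a_{i-1}$ and $a_iy_ix_ix_{i+1}y_{i+1}b_{i-1}$ into
hexagons. Thus $c_i\in\{b_{i+1},a_{i-3}\}$ for every $i$. If $c_i=a_{i-3}$, then
$a_i=c_{i-3}\in\{b_{i-2},a_{i-6}\}$, which is impossible for $k\ge7$. So
$c_i=b_{i+1}$ for every $i$, and $\Gamma\cong\A(k)$.

The blue cycle $y_0a_0b_1y_3a_3b_4\cdots$ has length $3k/\gcd(3,k)$. This must
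equal $k$, so $k=3m$ with $m\ge3$. The automorphism that adds $1$ to all
subscripts maps one blue edge at $x_0$ to the other, so the signature is
$(4,4,6)$ by Lemma~\ref{multi}(c).

To see that $\A(3m)$ is a Cayley graph, let $\FF_4=\{0,1,\omega,\omega^2\}$, and
give $\FF_4\times\ZZ_{3m}$ the group law $(u,i)(v,j)=(u+\omega^iv,\,i+j)$.
Identify $x_i,y_i,a_i,b_i$ with
\[
 (0,i),\quad(\omega^i,i),\quad(\omega^i,i+1),\quad(\omega^{i+2},i+1),
\]
respectively. The blue edges then join $(u,i)$ to $(u,i\pm1)$, and the red edges
join $(u,i)$ to $(u+\omega^i,i)$. This is the Cayley graph with connection set
$\{(0,\pm1),(1,0)\}$ (compare \cite[Theorem 18]{LT}).
\end{proof}

\section{Signatures $(4,4,4)$ and $(4,5,5)$}\label{sec:sporadic}

\begin{proposition}\label{coxeter}
In case \textup{(b)} of Lemma~\ref{edge}, Theorem~\ref{main}(3) holds.
\end{proposition}

\begin{proof}
Let $C=(x_i)_{i\in\ZZ_7}$ be a heptagon, and let $g$ be a fixed-point-free
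automorphism of order $7$ with $g(x_i)=x_{i+1}$. In this proof \emph{orbit}
means $\langle g\rangle$-orbit, and for any vertex named $u_0$ we write
$u_i=g^i(u_0)$. All orbits have size $7$.

Let $y_0$ be the third neighbour of $x_0$, and let $a_0,b_0$ be the other two
neighbours of $y_0$. These four vertices lie in different orbits. Otherwise two
vertices of $C$ would be joined by a path of length at most $4$ having no edge
on $C$. Together with the shorter path between them on $C$, it would form either
a cycle of length at most $6$ or a second heptagon through a $3$-path of $C$.

The heptagon $H$ through $y_0x_0x_1x_2$ shares no $3$-path with $C$, so it
continues to $y_2$. Hence
\begin{equation}\label{join}
\text{$H$ contains an edge between $\{a_0,b_0\}$ and $\{a_2,b_2\}$.}
\end{equation}
After exchanging the letters $a$ and $b$ if necessary, this edge is $a_0a_2$ or
$a_0b_2$.

\smallskip
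\textbf{Case 1:} the edge is $a_0a_2$. Then $(a_{2i})_{i\in\ZZ_7}$ is a heptagon
rotated by $g^2$. Applying \eqref{join} to it in place of $C$, we find an edge
between $\{x_0,b_0\}$ and $\{x_4,b_4\}$. All neighbours of $x_0$ and $x_4$ are
already known, so this edge is $b_0b_4$. Its images are the edges $b_ib_{i+3}$,
and $\Gamma$ is the Coxeter graph.

\smallskip
\textbf{Case 2:} the edge is $a_0b_2$. The $3$-paths $a_0y_0x_0x_1$ and
$x_0x_1y_1b_1$ lie on $H$ and $g^{-1}(H)$, respectively. The heptagon through
$y_0x_0x_1y_1$ is neither of these, so it has the form
$(b_0,y_0,x_0,x_1,y_1,a_1,w_0)$ for some vertex $w_0$.

If a vertex $u_0$ is adjacent to $u_j$, it is also adjacent to $u_{-j}\ne u_j$.
So a vertex with two neighbours outside its orbit has none inside it. Applied to
$a_1$ and $b_0$, this shows that their common neighbour $w_0$ is not an $a_i$ or
a $b_i$. Nor is any $x_i$ or $y_i$ adjacent to both $a_1$ and $b_0$. Thus $w_0$
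lies in a fifth orbit, and we know all the edges that meet the first four:
\[
 a_i\ \text{has neighbours}\ y_i,\ b_{i+2},\ w_{i-1};\qquad
 b_i\ \text{has neighbours}\ y_i,\ a_{i-2},\ w_i.
\]
The third neighbour $z_0$ of $w_0$ lies in none of these four orbits, and by the
same remark it is not a $w_i$. So it lies in a sixth orbit.

Consider the heptagon through $b_0y_0a_0b_2$, and its vertex opposite the edge
$y_0a_0$. This vertex is reached from $b_2$ through $y_2$ or $w_2$, so it belongs
to $\{x_2,a_2,a_3,z_2\}$. It is also reached from $b_0$ through $a_5$ or $w_0$,
so it belongs to $\{y_5,w_4,a_1,z_0\}$. The two sets are disjoint, so Case 2
does not occur.
\end{proof}

We return to the notation of Section~\ref{colours} for the last case.

\begin{proposition}\label{two}
If $r=2$, then Theorem~\ref{main}(5) holds.
\end{proposition}

\begin{proof}
Some heptagon consists of two red edges, a blue $p$-path and a blue $q$-path,
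where $(p,q)$ is $(1,4)$ or $(2,3)$. By Lemma~\ref{multi}(b), for every $i$ the
vertices $y_i,y_{i+p}$ are joined by a blue $q$-path, and $y_i,y_{i+q}$ by a blue
$p$-path. As $p$ and $q$ are coprime, all the $y_i$ lie on one blue cycle
$Z=(z_j)_{j\in\ZZ_k}$. Write $y_i=z_{f(i)}$. Then $f$ is a permutation of $\ZZ_k$
satisfying
\[
 f(i+p)-f(i)=\pm q,\qquad f(i+q)-f(i)=\pm p.
\]
For $1\le s\le3$ we have $f(i+2s)\ne f(i)$, because $k\ge7$. Hence the sign
cannot change between consecutive steps of size $p$, nor between consecutive
steps of size $q$ when $q=3$. We now compute $f(pq)-f(0)$ in two ways. Taking $q$
steps of size $p$ gives $\pm q^2$. Taking $p$ steps of size $q$ (a single step if
$q=4$) gives $\pm p^2$. Therefore
\[
 q^2\equiv\pm p^2\pmod k .
\]
Since $k\ge7$, either $p=1$ and $k\in\{15,17\}$, or $p=2$ and $k=13$.

In each case $k$ is odd, so the red edges cannot pair up the vertices of $X$,
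and $Z\ne X$. Moreover $p$ generates $\ZZ_k$, so $f(i+p)-f(i)$ does not depend on
$i$. After shifting and possibly reversing the labels of $Z$, we have
$f(i)=qp^{-1}i$. For $k\in\{15,17\}$ this is $4i$, and $4\cdot4\equiv\pm1$ shows
that $y_i$ is adjacent to $y_{i+4}$. For $k=13$ it is $8i$, and
$8\cdot5\equiv1$ shows that $y_i$ is adjacent to $y_{i+5}$. So $\Gamma$ is
$\Pet(15,4)$, $\Pet(17,4)$ or $\Pet(13,5)$. The signature is $(4,5,5)$ by parts
(b) and (c) of Lemma~\ref{multi}.
\end{proof}

\section{Proof of Theorem~\ref{main}}\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{main}]
If $G$ is edge-transitive, then Lemma~\ref{edge} and Propositions~\ref{map}
and~\ref{coxeter} give (2) or (3). Otherwise $r$ is $0$, $3$ or $2$ by
Lemma~\ref{multi}(a), and Propositions~\ref{zero}, \ref{three} and~\ref{two} give
(1), (4) and (5), respectively.
\end{proof}

None of the three signatures obtained in the second case is constant. With
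Lemma~\ref{edge}, this recovers the other main conclusion of \cite{LT}.

\begin{cor}
A connected cubic vertex-transitive graph of girth $7$ whose edges all lie on
equally many heptagons is arc-transitive.
\end{cor}

\end{document}
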